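# Open maps and continuous sections on locally nonconical sets

Claude

*Autonomous unpublished manuscript*

*Akemann, Shell, and Weaver proved that a closed convex subset $Q$ of a Hilbert space is locally nonconical (LNC) exactly when every left Fredholm map is open on $Q$. We prove this in every Hausdorff topological vector space. We also show that LNC is equivalent to the existence of continuous sections, provided one asks for them on $Q\times Q$ (Theorem 3).*

*We then determine how far the left Fredholm hypothesis can be weakened. A continuous linear map between Fréchet spaces is open on every closed LNC set if and only if it has a continuous section on every such set. This happens precisely when its rank is at most one, or its range is closed and its kernel is finite-dimensional or isomorphic to $\mathbf R^{\mathbf N}$ (Theorem 11). Openness is also characterized without local convexity (Theorem 10). On a separable Banach space, every other operator already fails on some strictly convex unit ball (Theorem 13). In particular, the open problem of Akemann, Shell, and Weaver has a negative answer.*

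*The positive half of the classification rests on a structure theorem: in a complete metrizable space, a closed LNC set has closed affine hull and nonempty relative interior (Theorem 4). The same proof shows that compact LNC sets are finite-dimensional even without local convexity (Corollary 5).*

## 1. Introduction

All topological vector spaces (TVS) in this paper are real and Hausdorff. An *F-space* is a complete metrizable TVS, and a *Fréchet space* is a locally convex F-space.

**Definition** ([1]). A convex subset $Q$ of a TVS is *locally nonconical* (LNC) if $x_t+(x'-x)/2\in Q$ eventually, whenever $x,x'\in Q$ and $(x_t)$ is a net in $Q$ with limit $x$.

As noted in [1], iteration allows $1/2$ to be replaced by any $e\in(0,1)$. Affine subspaces, planar convex sets, and strictly convex sets are LNC, and the class is closed under finite intersections and products. Here *strictly convex* means that the midpoint of any two distinct points of the set is an interior point.

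Let $T:X\to Y$ be continuous and linear. We call $T$ *open on $Q$* if $T|_Q:Q\to T(Q)$ is an open map. A *section on $Q$* is a right inverse $g:T(Q)\to Q$. If a continuous section satisfies $g(Tx)=x$, then $T|_Q$ is open at $x$, since $T(U)\supset g^{-1}(U)$ for every $U\subset Q$.

We call $T$ *left Fredholm* if it is open on $X$ and has finite-dimensional kernel. A map between F-spaces is open on $X$ exactly when its range is closed, so this agrees with the usual definition.

For closed convex sets in Hilbert space, [1, Theorems 16, 18, 25] show that LNC is equivalent to the openness of all left Fredholm maps, and that such maps then have continuous sections and LNC images. The authors expected that Hilbert space could be replaced by a uniformly convex space. They also believed that the restriction on the kernel could not be dropped, but had no counterexample. As a test case they asked whether a finite rank map must be open on a closed, bounded, strictly convex subset of Hilbert space. Section 2 removes every hypothesis on the space, and Sections 4 and 5 settle the role of the kernel.

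Essentially the same condition has been studied under other names. For unit balls it is Brown's property (P) [5]. Reif [8] characterized (P) for convex subsets of normed spaces by the relative openness of affine maps, and in normed spaces the openness criterion of Theorem 3 should be credited to him. Compact LNC sets in $\mathbf R^n$ are the P-sets of Balashov [3, 4]. Quotient maps on locally uniformly convex balls are treated in [9]. The question of which maps have sections on every set of a given class was raised by Repovš and Semenov [10], for classes such as all closed convex sets.

Our counterexamples have predecessors in approximation theory. If a quotient map is open on a strictly convex unit ball in a reflexive space, then the metric projection onto its kernel is continuous. A negative answer to the problem in [1] can therefore also be extracted from Brown's discontinuous metric projection [6]. Andreev [2] studied renormings of separable Banach spaces with this defect. The construction given here needs no norm, which is what the classification requires.

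## 2. Continuous sections in arbitrary spaces

In the two lemmas below, $N$ is a finite-dimensional subspace of a TVS $X$, and $|\cdot|$ is a euclidean norm on $N$.

**Lemma 1.** *Let $Q\subset X$ be a closed LNC set. For $u\in Q+N$ let $m(u)$ be the element of least norm in the closed convex set $\{n\in N:u+n\in Q\}$. Then $m:Q+N\to N$ is continuous.*

*Proof.* The function $d=|m|$ is convex. It is lower semicontinuous, because $\{d\le c\}$ is the sum of $Q$ and a compact ball. Hence $d$ is continuous on every line segment in $Q+N$.

We first claim that $d(u_t)\to0$ whenever $u_t\to x\in Q$. If not, pass to a subnet on which $d(u_t)\ge\epsilon>0$. Since $d(x)=0$, we may replace $u_t$ by a point of $[x,u_t]$ at which $d=\epsilon$. The new net still converges to $x$. Pass to a further subnet so that $m(u_t)\to n$, where $|n|=\epsilon$. Then $u_t+m(u_t)\to x+n\in Q$. The LNC condition for the points $x+n$ and $x$ gives $u_t+m(u_t)-n/2\in Q$ eventually. Thus
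$$\epsilon=d(u_t)\le|m(u_t)-n/2|\to\epsilon/2,$$
which is absurd.

Now let $u_t\to u$ in $Q+N$. The claim applies to $u_t+m(u)\to u+m(u)\in Q$, so
$$|m(u_t)|\le |m(u)|+d(u_t+m(u))\to|m(u)|.$$
Thus $(m(u_t))$ is eventually bounded, and each of its cluster points $n$ satisfies $u+n\in Q$ and $|n|\le|m(u)|$. The only such point is $m(u)$. ∎

If $X$ is locally convex, the map in the next lemma can be a linear projection. In general no continuous projection exists, so we use a barycenter.

**Lemma 2.** *There is a continuous map $r:X\to N$ such that $r(x+n)=r(x)+n$ for all $x\in X$ and $n\in N$.*

*Proof.* Assume $N\neq\{0\}$. Choose a balanced neighborhood $V$ of $0$ such that $V+V$ misses the unit sphere of $N$. By complete regularity there is a continuous $\psi:X\to[0,1]$ which vanishes near $0$ and equals $1$ off $V$. Put
$$\rho(x)=\sum_{j\ge1}\psi(x/j).$$
The sum is locally finite, so $\rho$ is continuous. For a positive integer $k$, the inequality $\rho(x)<k$ implies $x\in kV$. Hence if $n\in N$ and both $\rho(x)$ and $\rho(x-n)$ are less than $k$, then $|n|<k$.

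Define
$$\delta(x)=\inf_{n\in N}\rho(x-n),\qquad w(x,n)=\max\{0,\,1+\delta(x)-\rho(x-n)\}.$$
On the open set $\{\rho<k-1\}$, the infimum is a minimum over the compact ball $|n|\le k$, and $w(x,\cdot)$ vanishes outside this ball. These open sets cover $X$. So $\delta$ and $w$ are continuous, $w(x,\cdot)$ takes the value $1$, and
$$r(x)=\int_N n\,w(x,n)\,dn\Big/\int_N w(x,n)\,dn$$
is continuous. The required identity follows from $w(x+n',n+n')=w(x,n)$. ∎

Continuous sections on $Q$ do not imply that $Q$ is LNC, as the circular cone shows [1, Example 9]. Continuous sections on $Q\times Q$ do.

**Theorem 3.** *For a closed convex subset $Q$ of any TVS $X$, the following are equivalent:*

*(i) $Q$ is LNC;*

*(ii) every left Fredholm map on $X$ is open on $Q$;*

*(iii) for each nonzero $v\in X$, the quotient map $X\to X/\mathbf Rv$ is open on $Q$;*

*(iv) every left Fredholm map on $X\times X$ has a continuous section on $Q\times Q$;*

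*(v) for each nonzero $v\in X$, the quotient of $X\times X$ by $\mathbf R(v,-v)$ has a continuous section on $Q\times Q$.*

*If these hold and $T$ is left Fredholm on $X$, then $T$ has a continuous section on $Q$ through any prescribed point of $Q$, and $T(Q)$ is LNC.*

*Proof.* Assume (i), and let $T$ be left Fredholm with kernel $N$. The map $x\mapsto x-r(x)$ is constant on cosets of $N$, so it equals $\sigma\circ T$ for a right inverse $\sigma:T(X)\to X$. Since $T$ is open on $X$, $\sigma$ is continuous. Fix $x\in Q$ and set
$$g(y)=\sigma(y)+r(x)+m\big(\sigma(y)+r(x)\big)\qquad(y\in T(Q)).$$
By Lemma 1 this is a continuous section, and $g(Tx)=x$. This proves (ii).

Given also $x'\in Q$ and $y_t\to Tx$ in $T(Q)$, we have $g(y_t)+(x'-x)/2\in Q$ eventually. Applying $T$ shows that $T(Q)$ is LNC. Since $Q\times Q$ is closed and LNC, (iv) follows as well. The implications (ii) ⇒ (iii) and (iv) ⇒ (v) are immediate.

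(iii) ⇒ (i). Let $x_t\to x$ in $Q$, let $x'\in Q$, and suppose $v=x'-x\ne0$. Choose a balanced neighborhood $O$ of $0$ with $v/2\notin O+O$. The images of $x_t$ in $X/\mathbf Rv$ converge to the image of $x'$. So eventually $x_t\in x+O$, and $x_t+a_tv\in Q\cap(x'+O)$ for some scalar $a_t$. Subtraction gives $(1-a_t)v\in O+O$, whence $a_t>1/2$. By convexity, $x_t+v/2\in Q$.

(v) ⇒ (i). Suppose that $x_t\to x$ in $Q$ and $x+v\in Q$, but $x_t+v/2\notin Q$ for all $t$. Let $s_t\in[0,1/2)$ be the largest number such that $z_t=x_t+s_tv\in Q$. Along a subnet, $z_t\to z=x+sv$ with $s\le1/2$.

A closed convex set which contains a ray is invariant under translation in the direction of that ray. Hence there is a largest $b$ such that $p=x+bv\in Q$, and $b\ge1$.

Let $\pi$ be the quotient map in (v). If $(z_t+av,p-av)\in Q\times Q$, then $a\le0$ by the choice of $z_t$, and $a\ge0$ by the choice of $p$. So $(z_t,p)$ is the only point of $Q\times Q$ in its fiber, and the same is true of $(p,z_t)$. The images of these two nets both converge to $\pi(z,p)=\pi(p,z)$. A continuous section would force $(z,p)=(p,z)$, contrary to $s<b$. ∎

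## 3. Relative interiors

To handle infinite-dimensional kernels we need a substitute for the compactness used in Lemma 1. The next theorem provides it. *Relative interior* means interior relative to the affine hull.

**Theorem 4.** *Let $Q$ be a nonempty closed LNC subset of a TVS $X$. Suppose that $X$ is an F-space or that $Q$ is compact. Then $\operatorname{aff}Q$ is closed and $Q$ has nonempty relative interior.*

*Proof.* We first find nonempty relatively open sets $U,V\subset Q$ such that
$$U+\tfrac12(V-U)\subset Q.\tag{1}$$
Suppose there are none, and start from $U_0=V_0=Q$. Given $U_k$ and $V_k$, choose $z_k,u\in U_k$ and $v\in V_k$ with $z_k+(v-u)/2\notin Q$. As $Q$ is closed, there are relatively open sets $U_{k+1}\ni u$ and $V_{k+1}\ni v$, with closures contained in $U_k$ and $V_k$ respectively, such that
$$\big(z_k+\tfrac12(V_{k+1}-U_{k+1})\big)\cap Q=\emptyset.$$
In the F-space case, take them of diameter at most $2^{-k}$ in a complete metric. In either case $(z_k)$ has a cluster point $x\in\bigcap U_k$, and there is a point $x'\in\bigcap V_k$. But $z_k+(x'-x)/2\notin Q$ for all $k$, which contradicts LNC. This proves (1).

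Translate so that $0\in U$, and let $E=\operatorname{span}Q$. Fix $v_0\in V$, put $w=v_0/4$, and choose $e\in(0,1)$ with $(1-e)w\in U$. By the LNC condition for $w$ and $0$, there is a balanced open neighborhood $O$ of $0$ such that
$$y-ew\in U\qquad\text{for all }y\in Q\cap(w+O).$$

Take such a $y$, and any $a,b\in Q$. For small $s\in(0,1/2]$ we have $v=(1-s)v_0+sa\in V$ and $u=sb\in U$. Let $\lambda=e/(2-2s)$, which lies in $(0,1)$. By (1) and convexity, $Q$ contains
$$y-ew+\frac\lambda2(v-u)=y+\frac{\lambda s}{2}(a-b).$$
Every vector of $E$ is a positive multiple of some $a-b$. So from any point of $Q\cap(w+O)$ one can move a short distance in any direction of $E$ without leaving $Q$.

Now let $h\in O\cap E$, and let $s$ be the largest number in $[0,1]$ with $w+sh\in Q$. Since $w+sh\in Q\cap(w+O)$, the preceding paragraph forces $s=1$. Thus $w+(O\cap E)\subset Q$, and $w$ is a relative interior point. Finally,
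$$O\cap\overline E\subset\overline{O\cap E}\subset Q-w\subset E,$$
so $\overline E=E$. ∎

For locally convex spaces, the first assertion below is [1, Theorem 23].

**Corollary 5.** *A compact LNC subset of any TVS is finite-dimensional. Every nonempty face of a closed LNC set in an F-space is closed and has nonempty relative interior.*

*Proof.* In the first case the affine hull is locally compact, hence finite-dimensional.

For the second, let $F$ be a face of $Q$, so that $F=Q\cap\operatorname{aff}F$. The set $G=Q\cap\overline{\operatorname{aff}F}$ is closed and LNC. By Theorem 4 it has nonempty interior in $\overline{\operatorname{aff}F}$. This interior meets $\operatorname{aff}F$, and therefore meets $F$. A face containing a relative interior point of $G$ contains $G$, so $F=G$. ∎

Shell [12] showed that near the midpoint of one of its segments, an LNC set is a union of parallel segments; see also [11]. We need one neighborhood that serves for infinitely many directions at once.

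**Lemma 6.** *Let $Q$ be a closed LNC set in an F-space, and let $W$ be a closed subspace such that $Q\cap W$ is a neighborhood of $0$ in $W$. Then $(Q+W)\cap O\subset Q$ for some open neighborhood $O$ of $0$.*

*Proof.* Let $(O_k)$ be a decreasing base of balanced open neighborhoods of $0$, and put
$$C_k=\{w\in W:(Q\cap O_k)+w\subset Q\}.$$
These sets are closed, convex, and increasing, and they contain $0$. By LNC their union contains $\frac12(Q\cap W)$, so $W=\bigcup_k k(C_k\cap-C_k)$. By Baire's theorem some $C_k\cap -C_k$ has interior in $W$. Being convex and symmetric, it is a neighborhood of $0$ in $W$. Set $O=O_k$.

Suppose $p=q+w\in O$, with $q\in Q$ and $w\in W$. Let $s$ be the largest number in $[0,1]$ with $sp\in Q$. For small $\epsilon>0$ we have $(1-\epsilon)sp+\epsilon q\in Q\cap O$ and $\epsilon w\in C_k$. Adding these gives $(s+\epsilon(1-s))p\in Q$. Hence $s=1$. ∎

## 4. Infinite-dimensional kernels

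The next theorem replaces finite dimension of the kernel by finite codimension of the fiber. Part (b) follows the plan of [1, Lemma 15], with Section 3 taking the place of the finite-dimensional and Hilbert space arguments.

**Theorem 7.** *Let $T:X\to Y$ be a continuous linear map between F-spaces, let $Q\subset X$ be a nonempty closed LNC set, and let $E=\operatorname{aff}Q$.*

*(a) If $T$ is open on $Q$, then $T(E)$ is closed.*

*(b) Suppose that $T(E)$ is closed and $y\in T(Q)$. If the affine hull of $F=Q\cap T^{-1}(y)$ has finite codimension in $E\cap T^{-1}(y)$, then $T|_Q$ is open at every point of $F$.*

*Proof.* (a) By Theorem 4 we may assume that $E$ is a closed subspace and $Q$ is a neighborhood of $0$ in $E$. Let $O$ be any neighborhood of $0$ in $E$ with $2O\subset Q$. Choose a balanced neighborhood $V$ of $0$ in $Y$ with $T(Q)\cap V\subset T(O)$.

For $y\in T(E)\cap V$, let $k\ge0$ be least such that $2^{-k}y\in T(O)$. If $k\ge1$, then $2^{1-k}y\in T(Q)\cap V\subset T(O)$, a contradiction. So $T(E)\cap V\subset T(O)$. Thus $T$ is open on $E$, and $T(E)$ is closed.

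(b) The set $F$ is closed and LNC, so its relative interior is nonempty, and hence dense in $F$. It therefore suffices to prove openness at a relative interior point of $F$, which we translate to $0$. Then $W=\operatorname{span}F$ is closed, and Lemma 6 provides a neighborhood $O$. Write $E\cap\ker T=W\oplus M$, where $M$ is finite-dimensional with norm $|\cdot|$. Note that $Q\cap M=\{0\}$.

Let $y_i\to0$ be a sequence in $T(Q)$. The open mapping theorem gives $u_i\to0$ in $E$ with $Tu_i=y_i$. Choose $n_i\in M$ such that $u_i+n_i\in Q+W$.

We claim that $n_i\to0$. Otherwise $|n_i|\ge\epsilon$ along a subsequence, where we may take $\epsilon$ so small that $O$ contains the closed $\epsilon$-ball of $M$. The points $\epsilon(u_i+n_i)/|n_i|$ lie in $Q+W$ by convexity, and a subsequence of them converges to some $n\in M$ with $|n|=\epsilon$. That subsequence is eventually in $O$, hence in $Q$. So $n\in Q\cap M$, a contradiction.

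Thus $u_i+n_i\to0$. These points are eventually in $(Q+W)\cap O\subset Q$, and $T(u_i+n_i)=y_i$. This proves openness at $0$. ∎

For example, let $Q$ be the unit ball of $c_0$, which is LNC [12]. If $x\in Q$, then $x+h\in Q$ whenever $\|h\|\le1/2$ and $h$ vanishes on the finite set where $|x_j|>1/2$. So all fibers have finite codimension, and every operator with closed range is open on $Q$, whatever its kernel.

In the opposite direction, we construct LNC sets with prescribed fibers over a circle.

**Lemma 8.** *Let $X$ be a TVS and $A:X\to\mathbf R^2$ a continuous linear map. Let $(f_n)_{n\geq 1}$ be linear functionals dominated by one continuous seminorm, and let $h_n:\mathbf R^2\to[-1,1]$ be smooth, odd, and compactly supported. Then there is a closed symmetric LNC neighborhood $Q$ of $0$ such that, for every unit vector $y\in\mathbf R^2$,*
$$Q\cap A^{-1}(y)=\{x:Ax=y\text{ and }f_n(x)=h_n(y)\text{ for all }n\}.$$
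*If $A$ and the $f_n$ together separate points, then $Q$ is strictly convex.*

*Proof.* Let $\theta(s)=\sqrt{1+s^2}-1$. This function is even and positive for $s\neq0$, with $\theta(0)=0$, $|\theta'|\le1$, and $\theta''>0$. Choose $0<c_n\le2^{-n}$ such that the Hessian of $c_nh_n$ has norm at most $2^{-n}$ everywhere. Define
$$\Phi_n(x)=2^{-n}|Ax|^2+c_n\theta\big(f_n(x)-h_n(Ax)\big),\qquad\Phi=\sum_{n\ge1}\Phi_n.$$
The series converges locally uniformly, so $\Phi$ is continuous. It is even, and $\Phi(0)=0$.

Let $L$ and $H$ be the first and second derivatives of $h_n$ at $Ax$, and put $\xi=f_n(x)-h_n(Ax)$. The second derivative of $\Phi_n$ at $x$ in the direction $v$ is
$$2^{1-n}|Av|^2-c_n\theta'(\xi)H(Av,Av)+c_n\theta''(\xi)\big(f_n(v)-L(Av)\big)^2.$$
The first two terms add up to at least $2^{-n}|Av|^2$. So the expression is nonnegative, and it is positive unless $Av=0$ and $f_n(v)=0$.

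Put $K=\ker A\cap\bigcap\ker f_n$. Then $\Phi$ is invariant under translation by $K$, and strictly convex on every line whose direction is not in $K$.

Let $Q=\{\Phi\le1\}$ and take $x,x'\in Q$. If $x'-x\in K$, then $Q+(x'-x)/2=Q$. Otherwise $\Phi((x+x')/2)<1$, so the midpoint is interior. In both cases the LNC condition holds, and $Q$ is strictly convex if $K=\{0\}$. When $|Ax|=1$, the inequality $\Phi(x)\le1$ says exactly that every $\theta$-term vanishes. ∎

From now on we fix $y_0=(1,0)$ and $y_n=(\cos\frac1n,\sin\frac1n)$ for $n\geq 1$. We also fix functions $h_n$ as in the lemma with $h_n(y_k)=\delta_{nk}$ for $n\ge1$ and $k\ge0$.

Call a TVS *thin* if, for every linear subspace $M$, every continuous seminorm on $M$ vanishes on a subspace of finite codimension in $M$. Every product $\mathbf R^I$ is thin, since each neighborhood of $0$ contains a subspace of finite codimension. A thin space with a continuous norm is finite-dimensional.

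**Proposition 9.** *Let $T:X\to Y$ be a continuous linear map between arbitrary TVSs. If $T$ has rank at least two and $\ker T$ is not thin, then there is a closed LNC set on which $T$ is not open and has no continuous section.*

*Proof.* Choose a subspace $M\subset\ker T$ and a continuous seminorm $p$ on $M$ such that $M/\ker p$ is infinite-dimensional. Extending $p$ by uniform continuity, we may assume that $M$ is closed.

Let $P$ be a two-dimensional subspace on which $T$ is injective. Then $E=P\oplus M$ is closed, and its projection $x\mapsto x-(T|_P)^{-1}Tx$ onto $M$ is continuous. So $p$ extends to a continuous seminorm on $E$ which vanishes on $P$. Identify $T(P)$ with $\mathbf R^2$ and put $A=T|_E$.

The normed space $M/\ker p$ has an infinite biorthogonal system. After lifting and scaling, this gives vectors $e_n\in M$ and functionals $f_n$ on $E$ with $|f_n|\le p$ and $f_n(e_k)=\delta_{nk}$. Put $e_0=0$, and let $Q\subset E$ be the set given by Lemma 8.

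The fiber $F_k=Q\cap A^{-1}(y_k)$ is nonempty, as it contains $(T|_P)^{-1}y_k+e_k$. If $x\in F_n$ with $n\ge1$, and $x'\in F_0$, then
$$p(x-x')\ge f_n(x-x')=1.$$
Since $y_n\to y_0$, this rules out both openness and a continuous section. ∎

Maps of rank at most one are exceptional, as in [10, Theorem 2.1]. For such a map, let $Q$ be any convex set and $x\in Q$. Subdivide the interval $T(Q)$ into a locally finite family of compact intervals, with $Tx$ among the endpoints. Lift the endpoints to $Q$, sending $Tx$ to $x$, and interpolate linearly. This gives a continuous section through $x$, so $T$ is also open on $Q$.

**Theorem 10.** *A continuous linear map $T$ between F-spaces is open on every closed LNC set if and only if one of the following holds:*

*(a) $T$ has rank at most one;*

*(b) $\ker T$ is thin and $T$ carries closed subspaces to closed subspaces.*

*Proof.* Necessity follows from Proposition 9, and from Theorem 7(a) applied to closed subspaces. We have just seen that (a) is sufficient.

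Assume (b), and let $Q$ be a nonempty closed LNC set. By Theorem 4 we may suppose that $Q$ is a neighborhood of $0$ in a closed subspace $E$. Then $T(E)$ is closed. The Minkowski functional of $Q\cap-Q$ is a continuous seminorm on $E$, so it vanishes on a subspace $L$ of finite codimension in $E\cap\ker T$.

We have $L\subset Q$, and hence $Q+L=Q$ because $Q$ is closed and convex. Every fiber thus contains a translate of $L$, and Theorem 7(b) applies to all of them. ∎

With local convexity, condition (b) becomes explicit and also characterizes the existence of sections. We use Michael's theorem [7]: a lower semicontinuous map from a paracompact space to the nonempty closed convex subsets of a Fréchet space has a continuous selection.

**Theorem 11.** *For a continuous linear map $T:X\to Y$ between Fréchet spaces, the following are equivalent:*

*(i) $T$ is open on every closed LNC set;*

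*(ii) $T$ has a continuous section on every closed LNC set;*

*(iii) either $T$ has rank at most one, or $T$ has closed range and $\ker T$ is finite-dimensional or isomorphic to $\mathbf R^{\mathbf N}$.*

*Proof.* We begin with a standard observation. Suppose every continuous seminorm on a locally convex space $Z$ has a null space of finite codimension. Then $Z$ carries its weak topology, so a Hamel basis $I$ of its dual embeds it as a dense subspace of $\mathbf R^I$. If $Z$ is a Fréchet space, then $Z=\mathbf R^I$ by completeness, and $I$ is countable by metrizability.

(i) ⇒ (ii). Openness says that $y\mapsto Q\cap T^{-1}(y)$ is lower semicontinuous on the metrizable space $T(Q)$. Apply Michael's theorem.

(ii) ⇒ (iii). Take $Q=X$. If $g$ is a continuous section, so is $g-g(0)$. Hence $T$ is open on $X$ and has closed range. If the rank is at least two, the kernel is thin by Proposition 9, and the observation identifies it.

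(iii) ⇒ (i). We may assume that the range is closed and that $N=\ker T$ is isomorphic to $\mathbf R^I$. By Theorem 10 it suffices to show that $T(E)$ is closed for every closed subspace $E$. Equivalently, we must show that $E+N$ is closed.

Let $S:N\to X/E$ be the natural map, and let $Z$ be the closure of its range. If $p$ is a continuous seminorm on $Z$, the image of $N$ in $Z/\ker p$ is dense, and it is finite-dimensional because $N$ is thin. So the observation gives $Z\cong\mathbf R^J$.

Since $S:\mathbf R^I\to\mathbf R^J$ has dense range, its transpose is injective. The algebraic transpose of that injection is $S$ itself, so $S$ maps onto $Z$. Thus $S(N)$ is closed, and so is its preimage $E+N$. ∎

**Corollary 12.** *Let $X$ be a normed space, or any TVS with a continuous norm, and let $T$ be a continuous linear map from $X$ into a TVS. Then each of conditions (i) and (ii) of Theorem 11 holds if and only if $T$ has rank at most one or is left Fredholm.*

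*Proof.* Sufficiency follows from Theorem 3 and the remark before Theorem 10. Conversely, either condition applied to $Q=X$ makes $T$ open on $X$, as above. If the rank is at least two, the kernel is thin by Proposition 9, hence finite-dimensional. ∎

## 5. Counterexamples

**A. Strictly convex sets.** In a separable Banach space, the failure in Corollary 12 can always be exhibited on a unit ball.

**Theorem 13.** *Let $T$ be a bounded linear map from a separable Banach space $X$ into a Banach space $Y$. Suppose that $T$ has rank at least two and is not left Fredholm. Then $X$ has an equivalent strictly convex norm on whose closed unit ball $T$ is not open and has no continuous section.*

*Proof.* By Clarkson's renorming theorem we may assume that the norm of $X$ is strictly convex.

Suppose first that $\ker T$ is finite-dimensional, so that the range is not closed. A closed complement of $\ker T$ then contains unit vectors $u_n$ with $Tu_n\to0$. Their distances from $\ker T$ are bounded below. So the fibers over $Tu_n$ stay away from the fiber over $0$, and the given ball works.

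Now suppose that $\ker T$ is infinite-dimensional. Choose a normalized basic sequence $(e_n)_{n\geq1}$ in it, and put $e_0=0$. Choose a bounded linear map $R:Y\to\mathbf R^2$ such that $A=RT$ is onto, and a plane $P\subset X$ on which $A$ is bijective. Let $a_k\in P$ satisfy $Aa_k=y_k$, and let $E=P\oplus\overline{\operatorname{span}}\{e_n\}$.

Extend the coordinate functionals of $(e_n)$ by zero on $P$, and then by Hahn–Banach to a bounded sequence $(f_n)$ in $X^*$. Choose also a bounded sequence $(g_j)$ in $X^*$ whose common kernel is $E$. Apply Lemma 8 to all these functionals, pairing $f_n$ with $h_n$ and $g_j$ with the zero function.

Together with $A$ these functionals separate points. So the resulting set is strictly convex, and its $A$-fiber over $y_k$ is the single point $x_k=a_k+e_k$. Intersect this set with a closed ball about $0$ which contains all the $x_k$. We obtain the unit ball $B$ of an equivalent strictly convex norm, and
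$$B\cap T^{-1}(Tx_k)=\{x_k\},\qquad Tx_n\to Tx_0,\qquad x_n\not\to x_0.\tag{2}$$
This excludes openness on $B$ and continuous sections on $B$. ∎

Take $X=l^2$ and let $T$ be the projection onto the first $n$ coordinates. We see that the open problem in [1, Section 4] has a negative answer for every $n\ge2$. For $n=1$ the answer is positive.

**B. Images.** The hypothesis of [1, Theorem 25] is also sharp, apart from maps into the plane.

**Proposition 14.** *A bounded linear map $T$ between Banach spaces carries every closed LNC set to an LNC set if and only if it has rank at most two or is left Fredholm.*

*Proof.* Sufficiency follows from Theorem 3 and the fact that planar convex sets are LNC.

Suppose the kernel is finite-dimensional and the range is not closed. Take $u_n$ as in the previous proof, so that $T$ is injective on their closed span. Give this span an equivalent strictly convex norm with closed unit ball $Q$, and renormalize the $u_n$. If $T(Q)$ were LNC, then $Tu_n\to0$ would give $u_n\pm u_1/2\in Q$ for large $n$. This is impossible, since $u_n$ is extreme.

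Suppose instead that the kernel is infinite-dimensional and the rank is at least three. Choose a separable closed subspace $Z$ on which $T$ has rank two and infinite-dimensional kernel, and a vector $c$ with $Tc\notin T(Z)$. Give $Z$ the norm from Theorem 13, with $B$ and $x_k$ as in (2). The set
$$Q=\{x+sc:x\in B,\ \|x-x_0\|^2+s^2\le4\}$$
is closed and LNC, being the intersection of $B+\mathbf Rc$ with a closed strictly convex subset of $Z\oplus\mathbf Rc$. It contains every $x_k$, and also $x_0+2c$.

If $T(Q)$ were LNC, then for each $e\in(0,1)$ we would eventually have $Tx_n+2eTc\in T(Q)$. By (2) this forces $\|x_n-x_0\|^2\le4-4e^2$. Hence $x_n\to x_0$, contrary to (2). ∎

**C. Closedness, completeness, and metrizability.** Theorem 3 needs $Q$ to be closed, as a variant of [1, Example 10] shows.

**Example 15.** The union of the open cylinder $\{(a,b,c):a^2+b^2<1\}$ and the arc $\{(\cos t,\sin t,t):0\le t<2\pi\}$ is strictly convex, hence LNC. Its projection onto the first two coordinates has one-point fibers over the unit circle, and these jump at $(1,0)$. So the projection is not open on this set and has no continuous section on it.

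Theorems 4 and 11 need both completeness and metrizability.

**Example 16.** Let $c_{00}$ be the space of finitely supported sequences, with the supremum norm and unit vectors $e_n$. Let $C$ be its positive cone. Then $C$ is closed, and it is LNC because only the finitely many coordinates in the support of $x$ need to be checked. It spans $c_{00}$ but has no interior.

Define $S:c_{00}\to\mathbf R^{\mathbf N}$ by $(S\mu)_k=\sum_n n^k\mu_n$ for $k\geq1$, and let
$$Q=\{(\mu,S\mu):\mu\in C\}\subset c_{00}\times\mathbf R^{\mathbf N}.$$
This set is LNC because $C$ is LNC and $S$ is linear. To see that it is closed, suppose that $\mu^t\to\mu$ in $C$ and that $S\mu^t$ converges. For fixed $k$, the numbers $(S\mu^t)_{k+1}$ are eventually bounded by some $K$. Then $\sum_{n>R}n^k\mu^t_n\le K/R$ for all $R$, and it follows that $(S\mu^t)_k\to(S\mu)_k$.

The projection onto $c_{00}$ is an open surjection with kernel $\mathbf R^{\mathbf N}$, and it is injective on $Q$. But $e_n/n\to0$, while $(S(e_n/n))_1=1$. So it is not open on $Q$ and has no continuous section there.

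For a complete example, fix a free ultrafilter $\mathcal U$ on $\mathbf N$. Retopologize $c_{00}$ by the seminorms $\sum a_n|\mu_n|$, where $a$ ranges over the nonnegative sequences that are bounded on some member of $\mathcal U$.

A Cauchy net converges, coordinatewise and in each seminorm, to a sequence on which all these seminorms are finite. Such a sequence has finite support, since every infinite set has an infinite subset not in $\mathcal U$. So the space is complete. Its topology is finer than the norm topology, so $C$ and $Q$ remain closed and LNC. The cone $C$ still has no interior, and $e_n/n\to0$ along $\mathcal U$, so both failures persist.

Thus $\mathbf R^{\mathbf N}$ is an admissible kernel only because of the space around it. If that space is allowed to vary, the finite-dimensional kernels of Theorem 3 are the only admissible locally convex ones.

**Proposition 17.** *For every infinite-dimensional locally convex space $N$, there are a locally convex space $Z$ and a closed LNC set in $Z\times N$ on which the projection onto $Z$ is not open and has no continuous section.*

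*Proof.* If $N$ is not thin, take $Z=\mathbf R^2$ and use Proposition 9. If it is thin, it is a dense subspace of some $\mathbf R^I$, as observed in the proof of Theorem 11. If $N=\mathbf R^I$, then it has a closed subspace isomorphic to $\mathbf R^{\mathbf N}$, and Example 16 applies.

Otherwise choose $v\in\mathbf R^I\setminus N$, and let $q$ be the quotient map onto $Z=\mathbf R^I/\mathbf Rv$. The projection is injective on the closed subspace $\{(qn,n):n\in N\}$ of $Z\times N$. A net $(n_t)$ in $N$ converging to $v$ satisfies $qn_t\to0$ and $n_t\not\to0$. Hence the inverse is discontinuous. ∎
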